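\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
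\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Opers on stable curves and the Bethe Ansatz]{Opers on stable curves, theta characteristics, and the discriminant of the Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint eigenvalues of the Gaudin Hamiltonians for a simple Lie algebra are labeled by monodromy-free opers. As the marked points move and collide, these opers sweep out a finite cover $\Sigma$ of the moduli space of stable rational curves. In this paper, we show that $\Sigma$ determines the eigenvectors as well. We write down a line bundle $\Theta$ on $\Sigma$ in terms of the exponents of the opers, and we prove a theorem of Borel--Weil type: the space of states is $H^0(\Sigma,\Theta)$, and the complete linear system of $\Theta$ sends each oper to its eigenvector. No nondegeneracy hypothesis is needed. The bundle $\Theta$ is a square root of the relative dualizing sheaf. As a consequence, we obtain a closed formula, for every simple Lie algebra and all highest weights, for the class of the divisor on which the Hamiltonians fail to be diagonalizable. We also compute the genera of the Bethe curves and the Chern character of the bundle of Bethe algebras. Finally, we determine the degrees of the discriminant of the inhomogeneous model, and we show that Jordan blocks occur on every weight space of dimension at least two.
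\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bethe Ansatz sets out to find both the eigenvalues and the eigenvectors of a quantum integrable system. For the Gaudin model, the eigenvalues have a well-known geometric description. The purpose of this paper is to show that the same geometry accounts for the eigenvectors, and to use this to count the parameters at which they fail to form a basis.

Let $\fg$ be a simple complex Lie algebra, and let $V=V_{\lam_1}\otimes\dots\otimes V_{\lam_N}$ be a tensor product of finite-dimensional irreducible modules. Given distinct points $z_1,\dots,z_N\in\C$ and a twist $Z$ in a Cartan subalgebra, the quadratic and higher Gaudin Hamiltonians generate a commutative algebra of operators on $V$, the \emph{Bethe algebra} \cite{FFRe,Ryb06,FFTL}. In the homogeneous model $Z=0$, one studies its action on the space $M_\nu$ of singular vectors of weight $\nu$. For regular $Z$, one studies its action on a weight space $V[\mu]$. In both cases, the spectrum is a scheme of monodromy-free opers for the Langlands dual group. This is due to Feigin, Frenkel, and Rybnikov \cite{FFRy} for regular $Z$ and to Rybnikov \cite{Ryb20} for $Z=0$. Brinson, Sage, and Zeitlin \cite{BSZ} have related solutions of the Bethe Ansatz equations to nondegenerate twisted Miura opers by means of a system of Wronskian relations, the $qq$-system.

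Two questions are left open by this picture. The first concerns the eigenvectors. The Bethe Ansatz attaches a vector to each nondegenerate solution, but there are opers that come from no such solution \cite{MV07}. One would like to produce all of the eigenvectors, and the space that contains them, from the opers themselves. The second concerns diagonalizability. The spectrum is simple for real parameters, but for complex parameters opers can merge, and the Hamiltonians then acquire Jordan blocks. This happens along a hypersurface, the \emph{discriminant}, and one would like to know its degree.

Both questions are global, so we let the points move and collide. The homogeneous Bethe algebras extend over the moduli space $\Mbar_{0,N+1}$ of stable rational curves \cite{AFV,Ryb18}, and their spectra on $M_\nu$ form a finite flat cover
\[
\pi\colon\Sigma_\nu\longrightarrow\Mbar_{0,N+1}
\]
of degree $m=\dim M_\nu$. Its monodromy over the real locus is described by crystals \cite{HKRW}. In type $A$, its fibers over smooth curves are intersections of Schubert varieties for osculating flags \cite{MTV}. Speyer \cite{Spe} extended these intersections to stable curves, and Levinson \cite{Lev} related the Euler characteristics of one-dimensional Schubert problems to the $K$-theory of the Grassmannian. We are concerned with the complex geometry of the cover for arbitrary $\fg$ and arbitrary weights.

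Let $\delta_I$ be the boundary divisor on which the points indexed by $I$ have collided. Its preimage is a disjoint union of divisors $\delta_{I,\kappa}$, where the dominant weight $\kappa$ records the exponents of the oper at the node. Write $\hgt(\beta)=\langle\beta,\check\rho\rangle$, $\lam_I=\sum_{i\in I}\lam_i$, and $\lam=\sum_{i=1}^N\lam_i$, and let $\psi_i$ denote the cotangent line classes. We define a line bundle on $\Sigma_\nu$ by
\begin{equation}\label{e:theta}
\Theta=\cO\Big(\sum_{I,\kappa}\hgt(\lam_I-\kappa)\,\delta_{I,\kappa}-\hgt(\lam-\nu)\,\pi^*\psi_{N+1}\Big).
\end{equation}
Our main result (Theorem~\ref{BW}) states that
\[
M_\nu\cong H^0(\Sigma_\nu,\Theta),\qquad H^{>0}(\Sigma_\nu,\Theta)=0,\qquad \Theta^{\otimes2}\cong\omega_\pi .
\]
A section of $\Theta$ is determined by its restriction to any fiber of $\pi$, and the Hamiltonians act by multiplication on that fiber. The complete linear system of $\Theta$ sends each oper, degenerate or not, to its eigenline. In this sense, the Gaudin model can be reconstructed from its spectrum.

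This also answers the second question. Setting $\lam_{N+1}=\nu^*$, we show that the discriminant has class
\begin{equation}\label{e:disc}
2m\sum_{i=1}^{N+1}\hgt(\lam_i)\,\psi_i-2\sum_{I,\kappa}\hgt(\kappa)\,m_{I,\kappa}\,\delta_I ,
\end{equation}
where $m_{I,\kappa}$ is the dimension of the part of $M_\nu$ on which the factors in $I$ couple to $V_\kappa$ (Theorem~\ref{discthm}). For four marked points, we obtain the number of branch points and the genus of the Bethe curve (Corollary~\ref{genus}). We further compute the whole Chern character of the bundle of Bethe algebras (Theorem~\ref{chern}). These formulas have the same shape as those of Fakhruddin \cite{Fak} and of Marian, Oprea, Pandharipande, Pixton, and Zvonkine \cite{MOPPZ} for conformal blocks, with heights in place of conformal weights.

We then turn to the inhomogeneous model. There the discriminant is a polynomial in the points and the twist. We find its degrees and its multiplicity along every diagonal (Theorem~\ref{twisted}), and we deduce that it is constant only on weight spaces of dimension one (Corollary~\ref{jordan}).

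The proofs go through the model whose twist is a principal nilpotent element. The idea of using this twist, and the theorem that the highest weight vector is then cyclic, are taken from \cite{FFRy}; see also \cite{Ryb20}. The use of the Shapovalov form to show that Bethe algebras are Frobenius follows \cite{MTV,Lu}. The new step is to regard the highest weight vector as a section of a line bundle on the compactified spectrum and to find its divisor exactly (Theorem~\ref{divisor}).

\section{Bethe algebras and opers}

\subsection{Notation and Lie-theoretic background}

Let $G$ be the simply connected group with Lie algebra $\fg$. We fix a Cartan subalgebra $\fh$, a system of positive roots, and a Chevalley basis. Let $N_-\subset G$ be the negative unipotent subgroup, and let $f$ be the sum of the negative simple root vectors. We identify $\fg$ with $\fg^*$ by the Killing form $(\ ,\ )$. The height of a weight $\beta$ is $\hgt(\beta)=\langle\beta,\check\rho\rangle$, where $\check\rho$ is half the sum of the positive coroots.

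Let $V=\bigotimes_{i=1}^NV_{\lam_i}$, and let $v_+\in V$ be the product of the highest weight vectors. A vector of weight $\mu$ has \emph{depth} $\hgt(\lam-\mu)$, and $V(k)$ denotes the span of the vectors of depth $k$. We give $V$ the product of the Shapovalov forms. This is a symmetric bilinear form which is positive definite on the split real form of $V$.

For $I\subset[N]=\{1,\dots,N\}$, let $\fg$ act diagonally on the factors in $I$. We write $e_{I,\kappa}\in\End V$ for the projector onto the $V_\kappa$-isotypic component for this action. Whenever $e_{I,\kappa}\neq0$, the number
\[
h(I,\kappa)=\hgt(\lam_I-\kappa)
\]
is a nonnegative integer, and
\begin{equation}\label{e:depth}
e_{I,\kappa}V\subset\bigoplus_{k\ge h(I,\kappa)}V(k).
\end{equation}

\subsection{Bethe algebras}

Let $p_1,\dots,p_r$ be homogeneous generators of $S(\fg)^{\fg}$, of degrees $d_1,\dots,d_r$. The Feigin--Frenkel center contains Segal--Sugawara vectors $\mathsf S_j\in U(s^{-1}\fg[s^{-1}])^{\fg}$. The vector $\mathsf S_j$ is homogeneous of degree $d_j$ when $x[-k]=xs^{-k}$ is given degree $k$, and its symbol is $p_j$ in the variables $x[-1]$. These vectors may be chosen real.

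For distinct points $z=(z_1,\dots,z_N)$ and any $\chi\in\fg$, consider the currents
\begin{equation}\label{e:current}
x(w)=(\chi,x)+\sum_{i=1}^N\frac{x^{(i)}}{z_i-w},\qquad x\in\fg .
\end{equation}
Let $S_j(w)\in\End V$ be the image of $\mathsf S_j$ under $x[-k-1]\mapsto\partial_w^kx(w)/k!$. These operators commute with each other for all $j$ and $w$ \cite{FFRe,Ryb06,FFTL}.

\begin{Def}
The \emph{Bethe algebra} $\cB(z,\chi)\subset\End V$ is the unital algebra generated by the operators $S_j(w)$.
\end{Def}

Conjugation by $g\in G$ takes the operators $S_j(w)$ for $\chi$ to those for $\Ad_g\chi$. In particular, they commute with the centralizer of $\chi$. If $\chi=0$, the coefficients of $w^{-d_j}$ in the $S_j(w)$ at infinity generate the image of the center of $U(\fg)$. Thus $\cB(z,0)$ contains the projectors $e_{[N],\nu}$.

We will use the following known results.

\begin{Thm}\label{known}
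Let $z_1,\dots,z_N$ be distinct complex numbers.
\begin{enumerate}
\item \cite{FFRy} If $N=1$, then $v_+$ is a cyclic vector for $\cB(z,f)$.
\item \cite{Ryb20} Each space $M_\nu$ of singular vectors is a cyclic $\cB(z,0)$-module.
\item \cite{Lu} If $\chi\in\fh$, every element of $\cB(z,\chi)$ is symmetric for the Shapovalov form.
\end{enumerate}
\end{Thm}

Recall that a commutative algebra of operators with a cyclic vector has the same dimension as the space on which it acts, and that it is its own commutant.

\subsection{Monodromy-free opers}\label{s:opers}

Let ${}^LG$ be the adjoint group of the Langlands dual Lie algebra. (In \cite{BSZ}, the names of $\fg$ and its dual are interchanged.) In a coordinate $w$, an ${}^LG$-oper has a unique canonical form
\[
\partial_w+\bar f+\sum_{j=1}^r v_j(w)\,\bar e_j ,
\]
where $\bar f$ is a principal nilpotent element and the $\bar e_j$ are a homogeneous basis for the directions of the Kostant slice at $\bar f$. For a suitable choice of the $\mathsf S_j$, the eigenvalues of the $S_j(w)$ are the coefficients $v_j(w)$ of an oper. If $\chi$ is regular, this identifies $\Spec\cB(z,\chi)$ with the scheme of monodromy-free opers that have a regular singularity with exponents $\lam_i+\rho$ at each $z_i$ and the behavior at infinity prescribed by $\chi$ \cite{FFRy}. The spectrum of $\cB(z,0)$ on $M_\nu$ has the same description, with a regular singularity at infinity whose exponents are prescribed by $\nu$ \cite{Ryb20}. We use these identifications to interpret our results. The proofs themselves rely on Theorem~\ref{known}.

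\subsection{A cyclic vector}

For any $Z\in\fh$, the element $Z+f$ is regular. We need a quantitative form of the cyclicity argument of \cite{FFRy} for this twist. Set $y_{ik}=(z_i-z_k)^{-1}$ and write
\[
S_j(w)=p_j(\chi)+\sum_{i=1}^N\sum_{n=0}^{d_j-1}S^i_{j,n}\,(z_i-w)^{n-d_j}.
\]
By the homogeneity of $\mathsf S_j$, the operator $S^i_{j,n}$ is a homogeneous polynomial of degree $n$ in $(y,\chi)$.

\begin{Lem}\label{cyclic}
Let $\chi=Z+f$. For every $v\in V(n)$, there is a polynomial $a_v$ in the $S^i_{j,k}$, the $y_{ik}$, and $Z$ such that
\[
a_v\,v_+=v
\]
and such that $a_v$, as an $\End V$-valued polynomial in $(y,Z)$, has degree at most $n$. In particular, $v_+$ is cyclic for $\cB(z,Z+f)$.
\end{Lem}

\begin{proof}
Assign degree $k$ to $S^i_{j,k}$. Since $\mathsf S_j$ has weight zero, the part of $S^i_{j,k}$ of degree $l$ in $f$ raises depth by exactly $l$. Hence a homogeneous polynomial $a$ of degree $n$ in these operators has the form $a=\sum_{l=0}^na_l(y,Z)$, where $a_l$ raises depth by $l$ and is homogeneous of degree $n-l$ in $(y,Z)$.

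The term $a_n$ is obtained by setting $y=0$ and $Z=0$. Under this specialization, the $S^i_{j,k}$ become the generators of the one-point Bethe algebra with twist $f$, acting on the $i$th factor. By Theorem~\ref{known}(1), we can choose $a$ with $a_nv_+=v$. Then $av_+-v$ is a sum of terms $q(y,Z)v'$, where $v'\in V(l)$, $l<n$, and $\deg q=n-l$. By induction on $n$, we obtain $a_v$ by subtracting the operators $q\,a_{v'}$ from $a$.
\end{proof}

\section{Opers on stable curves}

In this section, we construct the compactified spectrum. The description of the limit algebras is essentially that of \cite{Ryb18,HKRW}. We include the argument because we will need its local generators.

\subsection{Collisions of marked points}

Let $X$ be the Fulton--MacPherson space of $N$ points in $\C$ \cite{FM}. It is smooth and proper over $\C^N$. The complement of the locus of distinct points is a normal crossing divisor with components $D_I$, for $I\subset[N]$ with $|I|\ge2$. The sets $I$ for which $D_I$ passes through a given point $b$ form a nested family $\cN$. The \emph{children} of $I\in\cN$ are the maximal sets strictly contained in $I$ that are singletons or members of $\cN$.

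For $I\in\cN$, choose $i_0,i_1\in I$ in different children, and put $\tau_I=z_{i_1}-z_{i_0}$. The functions $u_i=(z_i-z_{i_0})/\tau_I$ for $i\in I$ are regular near $b$. Their values at $b$ form a configuration of distinct points indexed by the children of $I$. The functions $\tau_I$ and $\tau_I/(z_k-z_{i_0})$ for $k\notin I$ are regular near $b$ and vanish on $D_I$.

Consider the rescaled operators
\[
T^I_j(w)=\tau_I^{d_j}\,S_j(z_{i_0}+\tau_Iw).
\]
They are obtained by evaluating $\mathsf S_j$ on the currents
\begin{equation}\label{e:inner}
\sum_{i\in I}\frac{x^{(i)}}{u_i-w}+\tau_I\,(\chi,x)+\sum_{k\notin I}\frac{\tau_I\,x^{(k)}}{z_k-z_{i_0}-\tau_Iw}.
\end{equation}
Thus, for general $w$, they are regular near $b$. At $b$, they generate the homogeneous Bethe algebra for the children of $I$.

\begin{Prop}\label{extend}
Fix $Z\in\fh$. The algebras $\cB(z,Z+f)$ extend to a subbundle $\cB\subset\End V\otimes\cO_X$ of commutative algebras. Each fiber has a cyclic vector, and the fibers over $D_I$ contain the projectors $e_{I,\kappa}$.
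\end{Prop}

\begin{proof}
Fix $b\in X$ with nested family $\cN$. The projectors $e_{I,\kappa}$ for $I\in\cN$ decompose $V$ according to labelings $(\kappa_I)_{I\in\cN}$. Put $\kappa_{\{i\}}=\lam_i$. The summand for a given labeling is
\[
\bigotimes_{I\in\cN}\Hom_\fg\Big(V_{\kappa_I},\bigotimes_{J\text{ child of }I}V_{\kappa_J}\Big)\otimes\bigotimes_{J\text{ maximal}}V_{\kappa_J},
\]
where the last product runs over the maximal sets among the singletons and the members of $\cN$.

Let $A$ be the commutative algebra generated by the values at $b$ of the $T^I_j(w)$ and the $S_j(w)$. It contains the $e_{I,\kappa}$ for $I\in\cN$. The $T^I_j(w)$ act cyclically on the $I$th factor by Theorem~\ref{known}(2), and the $S_j(w)$ act cyclically on the last factor by Lemma~\ref{cyclic}. Hence $A$ has a cyclic vector, and $\dim A=\dim V$.

Choose monomials in these operators whose values at $b$ form a basis of $A$. They remain independent near $b$. At nearby configurations of distinct points they span $\cB(z,Z+f)$, because that algebra has dimension $\dim V$. They therefore give a local frame for the desired extension.
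\end{proof}

Let $\pi\colon\Sigma\to X$ be the relative spectrum of $\cB$; it is finite and flat. Since $V\otimes\cO_X$ is locally free of rank one over $\cB$, there is a line bundle $\cV$ on $\Sigma$ with
\[
\pi_*\cV=V\otimes\cO_X .
\]
The idempotents $e_{I,\kappa}$ split $\pi^{-1}(D_I)$ into open and closed pieces $D_{I,\kappa}$. By flatness, each of these is an effective Cartier divisor on $\Sigma$.

\subsection{The homogeneous model}\label{s:hom}

Let $N\ge2$. The fiber of $X$ over the origin of $\C^N$ is $\Mbar=\Mbar_{0,N+1}$, the last marked point being $\infty$, and $D_{[N]}=\C\times\Mbar$. The divisors $D_I$ with $I\ne[N]$ restrict to the boundary divisors $\delta_I$ of $\Mbar$, and the class of $\cO(D_{[N]})|_{\Mbar}$ is $-\psi_{N+1}$.

Take $Z=0$, and write $V=\bigoplus_\nu M_\nu\otimes V_\nu$. The proof of Proposition~\ref{extend} shows that
\begin{equation}\label{e:split}
\cB|_{\Mbar}=\prod_\nu\cB_\nu\otimes\cA_\nu .
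\end{equation}
Here $\cB_\nu\subset\End M_\nu\otimes\cO_{\Mbar}$ is a subbundle of rank $\dim M_\nu$ which extends the algebras $\cB(z,0)|_{M_\nu}$, and $\cA_\nu\subset\End V_\nu$ is the one-point Bethe algebra with twist $f$. The algebra $\cA_\nu$ is local, since its generators are scalars or raise depth.

\begin{Def}
The \emph{Bethe variety} $\Sigma_\nu$ is the relative spectrum of $\cB_\nu$ over $\Mbar$. We again write $\pi$ for the projection. We let $\cV_\nu$ be the line bundle on $\Sigma_\nu$ defined by the $\cB_\nu$-module $M_\nu\otimes\cO_{\Mbar}$.
\end{Def}

The residue map $\cA_\nu\to\C$ embeds $\Sigma_\nu$ in $D_{[N],\nu}\subset\Sigma$. Since $V_\nu$ is free of rank one over $\cA_\nu$, we have
\begin{equation}\label{e:restrict}
\cV|_{\Sigma_\nu}\cong\cV_\nu .
\end{equation}
For $I\ne[N]$, the divisor $D_{I,\kappa}$ restricts to a Cartier divisor $\delta_{I,\kappa}$ on $\Sigma_\nu$. It has degree $m_{I,\kappa}=\dim e_{I,\kappa}M_\nu$ over $\delta_I$.

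\begin{Rem}\label{intrinsic}
The scheme $\Sigma_\nu$ and its divisors $\delta_{I,\kappa}$ depend only on the family of opers. Indeed, the local generators $T^I_j(w)$ correspond to the coefficients of the canonical form of the oper in an affine coordinate on a component of the stable curve. Thus $\Sigma_\nu$ is the closure, in these coordinates, of the family in \S\ref{s:opers}. A point over a nodal curve is a collection of monodromy-free opers on its components, and $\kappa$ is read off from the exponents at the node.
\end{Rem}

\section{The case of $\mathrm{SL}(2)$}

It is useful to see the mechanism first in a case where everything is classical. Nothing in this section is needed later.

Let $\fg=\fsl_2$ and $N=2$, let $\alpha$ be the positive root, and let $Z\neq0$. A weight space $V[\mu]$ of dimension $m$ has a basis $b_0,\dots,b_{m-1}$, where $b_k$ lies in the component of highest weight $\lam-k\alpha$. The Bethe algebra on $V[\mu]$ is generated by
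\[
\Omega+t\,\check\alpha^{(1)},
\]
where $\Omega$ is the split Casimir element and $t$ is a multiple of $(z_1-z_2)\alpha(Z)$. In this basis, $\Omega$ is diagonal with distinct eigenvalues, and $\check\alpha^{(1)}$ is tridiagonal with nonzero entries next to the diagonal.

It follows that $b_0$ is cyclic for $t\ne0$. It also follows that the eigenvector which tends to $b_k$ as $t\to0$ has a $b_0$-coordinate of order exactly $t^k$. In other words, $b_0$ defines a section of a line bundle on the spectral curve, and this section vanishes to order $k=\hgt(k\alpha)$ at the $k$th point over $t=0$. The discriminant has degree
\[
m(m-1)=2\big(0+1+\dots+(m-1)\big),
\]
which is twice the degree of the divisor of the section. This is an instance of the correspondence between symmetric determinantal representations of plane curves and theta characteristics \cite{Bea}.

In higher rank, the Bethe algebra is usually not generated by a linear pencil. Moreover, a perturbation in the adjoint representation can change the height of an intermediate weight by as much as the height of the highest root. The principal nilpotent twist removes the second difficulty, since $f$ raises depth by exactly one.

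\section{The line bundle of eigenvectors and the discriminant of the Gaudin model}

\subsection{The divisor of the highest weight vector}

We return to arbitrary $\fg$ and the twist $\chi=Z+f$. The constant vector $v_+$ is a global section of $\cV$.

\begin{Thm}\label{divisor}
The divisor of the section $v_+$ of $\cV$ is $\sum_{I,\kappa}h(I,\kappa)\,D_{I,\kappa}$.
\end{Thm}

\begin{proof}
We may work in a small analytic neighborhood of a point $b\in X$. For each $D_I$ through $b$, let $t_I$ be a local equation. The idempotents $e_{I,\kappa}$ lift uniquely to idempotent holomorphic sections $E_{I,\kappa}$ of $\cB$. The divisor in the statement has the local equation
\[
\vartheta=\prod_I\Big(\sum_\kappa t_I^{h(I,\kappa)}E_{I,\kappa}\Big).
\]
We must show that the meromorphic function $\eta=\vartheta^{-1}v_+$ is holomorphic and that its value at each point is cyclic for the fiber of $\cB$.

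It is enough to check this outside a subset of codimension two. Indeed, $\eta$ is then holomorphic by Hartogs' theorem, and the locus where it is not cyclic is the zero set of a single holomorphic function, the determinant of the map $\cB\to V\otimes\cO$ given by $a\mapsto a\eta$. Away from the boundary, the claim is Lemma~\ref{cyclic}.

It remains to treat the points that lie on exactly one $D_I$. A neighborhood of such a point is fibered by the transversal arcs
\[
z_i=z_{i_0}+tu_i\quad(i\in I),
\]
on which $t=\tau_I$ varies while $z_{i_0}$, the $u_i$, and the $z_k$ with $k\notin I$ are fixed. We restrict to one of these arcs, take $t_I=t$, and drop $I$ from the notation. Thus $\eta=\sum_\kappa\eta_\kappa$, where $\eta_\kappa=t^{-h(\kappa)}E_\kappa v_+$.

\smallskip
\emph{Step 1: $\eta_\kappa$ is holomorphic.} Let $\cF$ be the algebra of series $\sum_{k\geq0} t^ka_k$ in which $a_k\in\End V$ raises depth by at most $k$. In the currents \eqref{e:inner}, the element $f$ occurs only with a factor of $t$. Since $\mathsf S_j$ has weight zero, we get $T^I_j(w)\in\cF$.

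Choose a polynomial $C$ in finitely many of the $T^I_j(w)$ whose value at $t=0$ is $C_0=\sum_\kappa c_\kappa e_\kappa$, with the $c_\kappa$ distinct. By the uniqueness of lifts, $E_\kappa$ is the spectral projector
\[
E_\kappa=\frac1{2\pi i}\oint(\zeta-C)^{-1}d\zeta ,
\]
where the integral is taken over a small circle around $c_\kappa$. Now $(\zeta-C_0)^{-1}$ preserves depth. Expanding the resolvent in powers of $C-C_0$, we find that $E_\kappa\in\cF$.

Write $E_\kappa v_+=t^kv+O(t^{k+1})$ with $v\ne0$. Because $E_\kappa\in\cF$, all components of $v$ have depth at most $k$. Because $E_\kappa$ is idempotent, $e_\kappa v=v$, so by \eqref{e:depth} all components of $v$ have depth at least $h(\kappa)$. Hence $k\ge h(\kappa)$.

\smallskip
\emph{Step 2: $\eta(0)$ is cyclic.} Let $\cB_0$ be the fiber of $\cB$ at $t=0$. Let $v$ be the tensor product of a singular vector of weight $\kappa$ in $\bigotimes_{i\in I}V_{\lam_i}$ with the highest weight vectors of the other factors. It has depth $h(\kappa)$. Each $y_{ik}$ has at most a simple pole at $t=0$. Therefore, with $a_v$ as in Lemma~\ref{cyclic}, the operator $t^{h(\kappa)}a_v$ is holomorphic at $t=0$. Its value there lies in $\cB_0$, since $\cB$ is a subbundle. By commutativity,
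\[
\big(t^{h(\kappa)}a_v\big)\,\eta_\kappa=E_\kappa\,a_v\,v_+=E_\kappa v .
\]
Set $t=0$. As $\eta_\kappa(0)=e_\kappa\eta(0)$ and $e_\kappa v=v$, we conclude that $v\in\cB_0\,\eta(0)$.

The algebra $\cB_0$ also contains the values of the $S_j(w)$ at $t=0$. These generate the Bethe algebra with twist $Z+f$ for $V_\kappa\otimes\bigotimes_{k\notin I}V_{\lam_k}$. By Lemma~\ref{cyclic}, applying them to the vectors $v$ above yields all of $e_\kappa V$. Thus $\cB_0\,\eta(0)=V$.
\end{proof}

\subsection{A Borel--Weil theorem}

For the rest of this section, we fix $\nu$ with $m=\dim M_\nu>0$. Sums over $I$ now run over the subsets of $[N]$ with $2\le|I|\le N-1$. Let $\Theta$ be the line bundle \eqref{e:theta} on $\Sigma_\nu$, and let $\omega_\pi$ be the relative dualizing sheaf, so that $\pi_*\omega_\pi=\cB_\nu^*$. The trace of the regular representation is a section of $\omega_\pi$. We identify $M_\nu$ with its dual by the Shapovalov form.

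\begin{Thm}\label{BW}
There is an isomorphism $\cV_\nu\cong\Theta$. It has the following properties.
\begin{enumerate}
\item We have $H^0(\Sigma_\nu,\Theta)\cong M_\nu$ and $H^k(\Sigma_\nu,\Theta)=0$ for $k>0$. For every $b\in\Mbar$, restriction to the scheme-theoretic fiber is an isomorphism
\[
H^0(\Sigma_\nu,\Theta)\xrightarrow{\ \sim\ }H^0(\pi^{-1}(b),\Theta),
\]
under which the Bethe algebra at $b$ acts by multiplication by functions.
\item The bundle $\Theta$ is globally generated. The associated map $\Sigma_\nu\to\PP(M_\nu)$ sends each oper to the unique eigenline with the corresponding eigenvalues.
\item We have $\Theta^{\otimes2}\cong\omega_\pi$, and the Shapovalov form pulls back under the map in \textup{(2)} to the trace section. In particular, $\Sigma_\nu$ is Gorenstein, with dualizing sheaf $\Theta^{\otimes 2}\otimes\pi^*\omega_{\Mbar}$.
\end{enumerate}
\end{Thm}

\begin{proof}
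By Theorem~\ref{divisor} with $Z=0$, the bundle $\cV$ is the product of the bundles $\cO(D_{I,\kappa})^{\otimes h(I,\kappa)}$, including those with $I=[N]$. We restrict to $\Sigma_\nu$. The factors with $I\ne[N]$ give the first sum in \eqref{e:theta}. The divisors $D_{[N],\kappa}$ with $\kappa\neq\nu$ do not meet $\Sigma_\nu$. Near $\Sigma_\nu$, the divisor $D_{[N],\nu}$ coincides with $\pi^*D_{[N]}$, so its class restricts to $-\pi^*\psi_{N+1}$. By \eqref{e:restrict}, we obtain $\cV_\nu\cong\Theta$.

Thus $\pi_*\Theta\cong M_\nu\otimes\cO_{\Mbar}$ as $\cB_\nu$-modules. Since $\pi$ is finite and $\Mbar$ is smooth, projective, and rational, this proves (1).

For $x\in\pi^{-1}(b)$, evaluation at $x$ is the map from $M_\nu$ onto its largest quotient on which the Bethe algebra acts by the character $x$. This quotient is one-dimensional. By Theorem~\ref{known}(3) and continuity, all fibers of $\cB_\nu$ consist of symmetric operators. Hence evaluation at $x$ is the pairing with an eigenvector, unique up to a scalar. This proves (2).

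By symmetry again, the Shapovalov form is an isomorphism of $\cB_\nu$-modules from $\pi_*\cV_\nu$ to its dual, which is $\pi_*\mathcal Hom(\cV_\nu,\omega_\pi)$. We obtain an isomorphism $\cV_\nu^{\otimes2}\to\omega_\pi$ sending $v\otimes v'$ to the functional $a\mapsto(av,v')$. If $\{v_k\}$ is an orthonormal basis of $M_\nu$, the image of $\sum_kv_k\otimes v_k$ is the trace on $M_\nu$. This equals the trace of the regular representation, because $M_\nu$ is free of rank one over each fiber of $\cB_\nu$.
\end{proof}

\begin{Rem}
Part (3) says that the norm of the eigenvector is an equation for the ramification of $\pi$. It is a global counterpart of the formula for the norm of a nondegenerate Bethe vector as a Hessian \cite{MV05}.
\end{Rem}

\begin{Rem}
For $b\in\delta_I$, the divisors $\delta_{I,\kappa}$ split the fiber $\pi^{-1}(b)$. By part (1), this splits $H^0(\Sigma_\nu,\Theta)$, and the summands are the spaces $e_{I,\kappa}M_\nu$. In view of Remark~\ref{intrinsic}, the family of opers therefore determines all of these decompositions together with their relative positions. In particular, it determines the action on $M_\nu$ of the split Casimir elements $\Omega_{ij}$, and hence the Knizhnik--Zamolodchikov connection.
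\end{Rem}

\subsection{The discriminant}

The determinant of the trace form on $\cB_\nu$ is a section of $(\det\cB_\nu)^{-2}$. It vanishes at $b$ if and only if the Bethe algebra at $b$ is not diagonalizable.

\begin{Def}
The \emph{discriminant} $\cD_\nu$ is the divisor of this section.
\end{Def}

At a real point of $\Mbar$, the fiber of $\cB_\nu$ is spanned by real symmetric operators. Hence $\cD_\nu$ has no real points. In particular, it contains no boundary divisor, so it is the closure of its intersection with the locus of distinct points.

\begin{Thm}\label{discthm}
The class of $\cD_\nu$ is given by \eqref{e:disc}. Half of this class is the first Chern class of a globally generated line bundle. The Bethe algebra is diagonalizable on $M_\nu$ for all distinct complex $z_1,\dots,z_N$ if and only if \eqref{e:disc} vanishes, and in that case it does not depend on the $z_i$.
\end{Thm}

\begin{proof}
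Since $\pi$ is finite and flat, $\det\pi_*\Theta\cong\det\cB_\nu\otimes\operatorname{Nm}_\pi\Theta$. The left-hand side is trivial by Theorem~\ref{BW}. Hence
\[
[\cD_\nu]=-2c_1(\cB_\nu)=2\sum_{I,\kappa}\hgt(\lam_I-\kappa)\,m_{I,\kappa}\,\delta_I-2m\hgt(\lam-\nu)\,\psi_{N+1}.
\]
We have $\sum_\kappa m_{I,\kappa}=m$ and $\hgt(\nu)=\hgt(\nu^*)$. Together with the standard relation $\sum_{I\ni i}\delta_I=\psi_i+\psi_{N+1}$, this turns the expression above into \eqref{e:disc}.

The bundle $(\det\cB_\nu)^{-1}$ is the pullback of the Pl\"ucker bundle under the map from $\Mbar$ to the Grassmannian of $m$-planes in $\End M_\nu$. It is thus globally generated, and it is trivial if and only if this map is constant. Finally, an effective divisor on $\Mbar$ is empty if and only if its class is zero.
\end{proof}

When $N=3$, the base is $\PP^1$, and all of the $\psi_i$ and $\delta_I$ have degree one. Since $\chi(\cO_{\Sigma_\nu})=m+\deg\cB_\nu$, we obtain the following result.

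\begin{Cor}\label{genus}
Let $N=3$, and set
\[
d=m\sum_{i=1}^4\hgt(\lam_i)-\sum_\kappa\hgt(\kappa)\,\big(m_{12,\kappa}+m_{13,\kappa}+m_{23,\kappa}\big).
\]
Counted with multiplicity, there are exactly $2d$ values of the cross-ratio at which the Bethe algebra is not diagonalizable. The curve $\Sigma_\nu$ has arithmetic genus $d-m+1$, and $\Theta\otimes\pi^*\cO(-1)$ is a theta characteristic on it with no cohomology.
\end{Cor}

For example, take four copies of the adjoint representation. For $E_8$, the tensor square has five distinct components, of heights $0$, $29$, $46$, $57$, and $58$. Thus $m=5$ and $d=580-570=10$, and the genus is $6$. For $\fsl_3$, we find $m=8$, $d=64-54=10$, and genus $3$. For $\fsl_n$ with $n\ge4$, we find $m=9$, $d=12$, and genus $4$.

\begin{Rem}
By \cite{MTV}, Theorem~\ref{discthm} in type $A$ gives the class of the discriminant of every Schubert problem on a Grassmannian with respect to osculating flags. We do not claim that $\cD_\nu$ is reduced or that $\Sigma_\nu$ is smooth or connected. The genus above is $1-\chi(\cO_{\Sigma_\nu})$.
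\end{Rem}

\subsection{The Chern character}

For a nested family $\cN$ of proper subsets of $[N]$, let $\iota_\cN$ be the inclusion of the stratum $\bigcap_{I\in\cN}\delta_I$ in $\Mbar$. On this stratum, let $x_I$ be the restriction of $-\delta_I$, that is, the sum of the two cotangent classes at the corresponding node. For a labeling $\boldsymbol\kappa=(\kappa_I)_{I\in\cN}$, let $m_{\cN,\boldsymbol\kappa}$ be the rank of $\prod_Ie_{I,\kappa_I}$ on $M_\nu$.

\begin{Thm}\label{chern}
We have
\[
\ch\cB_\nu=e^{\hgt(\lam-\nu)\psi_{N+1}}\sum_{\cN,\boldsymbol\kappa}m_{\cN,\boldsymbol\kappa}\;\iota_{\cN*}\prod_{I\in\cN}\frac{1-e^{h(I,\kappa_I)x_I}}{x_I},
\]
where the empty family contributes $m$ to the sum.
\end{Thm}

\begin{proof}
By Theorem~\ref{BW}, $\cB_\nu\cong\pi_*(\cV_\nu\otimes\Theta^{-1})$. For $D=\delta_{I,\kappa}$ and $h=h(I,\kappa)$, we have
\[
[\cO(-hD)]=1-[\cO_D]\sum_{k=0}^{h-1}[\pi^*\cO(-k\delta_I)]
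\]
in the Grothendieck ring of perfect complexes on $\Sigma_\nu$. Multiply these identities over all $(I,\kappa)$. Divisors with the same $I$ and different $\kappa$ are disjoint. Divisors with distinct $I$ are cut out along their intersection by a regular sequence, since $\pi$ is flat. The nonzero terms of the product are thus indexed by pairs $(\cN,\boldsymbol\kappa)$.

The restriction of $\cV_\nu$ to $\bigcap_I\delta_{I,\kappa_I}$ pushes forward to the trivial bundle of rank $m_{\cN,\boldsymbol\kappa}$ on the stratum. By the Grothendieck--Riemann--Roch theorem for $\iota_\cN$, each $I\in\cN$ contributes the factor
\[
-\frac{e^{x_I}-1}{x_I}\sum_{k=0}^{h-1}e^{kx_I}=\frac{1-e^{hx_I}}{x_I}.\qedhere
\]
\end{proof}

\section{The discriminant of the inhomogeneous model}

In this section, the twist $Z\in\fh$ is regular, and we allow it to vary along with the points. Let $U\subset\C^N\times\fh$ be the complement of the hyperplanes $z_i=z_j$ and $\alpha(Z)=0$. We fix a weight space $V[\mu]$ of dimension $m>0$. By Weyl group symmetry, we may assume that $\mu$ is dominant. We will express the answer in terms of the integers
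\[
H=\hgt(\lam-\mu),\qquad h_I=\sum_\kappa h(I,\kappa)\dim e_{I,\kappa}V[\mu],\qquad k_\alpha=\sum_{k\ge1}\dim V[\mu+k\alpha].
\]

\subsection{The discriminant polynomial}

There is a unique $g=g(Z)\in N_-$ with $Z+f=\Ad_gZ$. By Lemma~\ref{cyclic}, the vector $\xi=g^{-1}v_+$ is cyclic for $\cB(z,Z)$. This algebra is its own commutant, so it contains the projectors onto the weight spaces. Let $\cB^\mu\subset\End V[\mu]$ be its restriction to $V[\mu]$. This is a vector bundle of rank $m$ on $U$, and the component $\xi_\mu\in V[\mu]$ of $\xi$ is cyclic for it.

Let $P(z,Z)\in\Lambda^m\End V[\mu]$ be a polynomial vector with coprime components that spans $\Lambda^m\cB^\mu$. It is unique up to a constant, it has no zeros on $U$, and it may be chosen real.

\begin{Def}
The \emph{discriminant} of $V[\mu]$ is the polynomial $\Delta(z,Z)=\langle P,P\rangle$, where the pairing on $\Lambda^m\End V[\mu]$ is induced by $(a,b)\mapsto\Tr ab$.
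\end{Def}

On $U$, this polynomial is the determinant of the trace form of $\cB^\mu$. It therefore vanishes exactly where the Bethe algebra is not diagonalizable on $V[\mu]$.

By Theorem~\ref{known}(3), $P$ lies in the $m$th exterior power of the space of symmetric operators, and the trace form is positive definite on the real ones. As with the classical discriminant of a symmetric matrix, $\Delta$ is then the sum of the squares of the real polynomial components of $P$ in an orthonormal basis. Consequently, the degrees of $\Delta$ and its multiplicities along real linear subspaces are twice those of $P$. In particular, $\Delta$ is not divisible by any $z_i-z_j$ or any $\alpha(Z)$.

There is a second natural generator of $\Lambda^m\cB^\mu$. Choose a basis $b_1,\dots,b_m$ of $V[\mu]$. Let $a_k\in\cB^\mu$ be the unique element with $a_k\xi_\mu=b_k$, and put
\[
P_0=a_1\wedge\dots\wedge a_m .
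\]
The ratio $P/P_0$ is a unit on $U$, so it is a monomial in the $z_i-z_j$ and the $\alpha(Z)$. We will find its exponents.

\begin{Lem}\label{diag}
Fix a regular $Z$. Along an arc $z_i=z_{i_0}+tu_i$ \textup{(}$i\in I$\textup{)} as in the proof of Theorem~\ref{divisor}, the vector $t^{h_I}P_0$ has a finite nonzero limit at $t=0$.
\end{Lem}

\begin{proof}
The element $g$ is constant along the arc and commutes with the $e_{I,\kappa}$. Conjugate Theorem~\ref{divisor} by $g$ and restrict to $V[\mu]$. We find that $\cB^\mu$ extends as a subbundle over $t=0$, and that $a\mapsto a\xi_\mu$ maps its sections onto a sublattice of $V[\mu][[t]]$ of colength $h_I$.
\end{proof}

\subsection{Subregular twists}

We next study the hyperplane $\alpha(Z)=0$ for a positive root $\alpha$. Fix distinct points $z_i$ and an element $Z_0\in\fh$ on which only the roots $\pm\alpha$ vanish. The centralizer of $Z_0$ is $\fl=\fsl_2\oplus\fz$, where $\fz=\ker\alpha$. Let $f_\alpha$ be the root vector for $-\alpha$, and let $C_\alpha$ be the Casimir element of this $\fsl_2$, acting diagonally on $V$.

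Put $Z=Z_0+t\check\alpha$. For small $t$, the operator $\operatorname{ad}Z$ is invertible on the root spaces other than those of $\pm\alpha$. By eliminating components in order of height, we find $g'(t)\in N_-$ and $c(t)\in\C$, regular at $t=0$, with
\[
Z+f=\Ad_{g'}(Z+cf_\alpha).
\]
Since $Z_0+f$ is regular and $Z_0$ is not, $c(0)\ne0$. For $t\neq0$, we have
\begin{equation}\label{e:g}
g=g'\exp\big(cf_\alpha/2t\big).
\end{equation}

\begin{Lem}\label{subreg}
The space $V[\mu]$ is a cyclic $\cB(z,Z_0)$-module.
\end{Lem}

\begin{proof}
Let $V'=\bigoplus_{k\in\mathbb Z}V[\mu+k\alpha]$. We first show that some element of $\cB(z,Z_0)$ acts on $V'$ as $C_\alpha$. The function $\alpha^2$ and linear coordinates on $\fz$ form a system of local coordinates on $\fh/W$ at the image of $Z_0$. So do the $p_j$. Hence some linear combination $p=\sum_jc_jp_j$ has the same differential on $\fh/W$ at this point as $\alpha^2$.

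As a function on $\fg$, the polynomial $p$ is critical along the orbit of $Z_0$. Its Hessian at $Z_0$ is therefore an invariant element of $S^2\fl$, and by the choice of $p$ its $\fsl_2$-component is nonzero. Now expand \eqref{e:current} at $w=\infty$. The image of $x[-k]$ is $O(w^{-k})$ for $k\ge2$, and $dp(Z_0)=0$. So only two terms contribute to the coefficient of $w^{-2}$ in $\sum_jc_jS_j(w)$. The first is half the symmetrized Hessian, acting diagonally. The second comes from the monomials with one factor $x[-2]$ and all other factors of the form $x[-1]$. It is the diagonal action of an $\fl$-invariant element of $\fg$, that is, of an element of $\fz$. Since $\fz$ acts on $V'$ by scalars, the claim follows.

Next, let $\chi=Z_0+c(0)f_\alpha$. It is conjugate to $Z_0+f$, so $V$ is cyclic for $\cB(z,\chi)$. This algebra commutes with $\fz$ and $f_\alpha$. Hence $\bar V=V'/f_\alpha V'$ is a cyclic module for it. The space $\bar V$ is graded by weights, and its graded pieces are the multiplicity spaces of the irreducible $\fl$-modules in $V'$.

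The operators $S_j(w)$ for $\chi$ differ from those for $Z_0$ by terms that lower weights by positive multiples of $\alpha$. Thus $\bar V$ is a filtered $\cB(z,\chi)$-module, and on its graded pieces the generators act as they do for $Z_0$. By the first part of the proof, some element of $\cB(z,\chi)$ acts on these pieces by the values of $C_\alpha$, which are distinct. Its generalized eigenspaces split the filtration. It follows that each graded piece is cyclic for $\cB(z,Z_0)$.

Finally, as a $\cB(z,Z_0)$-module, $V[\mu]$ is the direct sum of the graded pieces of weights $\mu+k\alpha$ with $k\ge0$. They are cyclic and are separated by $C_\alpha$, so their sum is cyclic.
\end{proof}

\begin{Lem}\label{root}
Along $Z=Z_0+t\check\alpha$, the vector $t^{-k_\alpha}P_0$ has a finite nonzero limit at $t=0$.
\end{Lem}

\begin{proof}
Let $\cL\subset(\End V)[[t]]$ be the $\C[[t]]$-algebra generated by the $S^i_{j,n}$ for the twist $Z$. Lemma~\ref{cyclic} gives $g\cL g^{-1}v_+=V[[t]]$. By \eqref{e:g}, this means that $\cL\xi=\exp(-cf_\alpha/2t)\,V[[t]]$. Projecting to the weight $\mu$, we obtain
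\[
\cL\,\xi_\mu=\sum_{k\ge0}t^{-k}f_\alpha^k\,V[\mu+k\alpha][[t]].
\]
The subspaces $f_\alpha^kV[\mu+k\alpha]$ of $V[\mu]$ decrease with $k$. Since $\mu$ is dominant, they have dimensions $\dim V[\mu+k\alpha]$. Thus this lattice contains $V[\mu][[t]]$ with colength $k_\alpha$.

The image of $\cL$ in $(\End V[\mu])[[t]]$ has rank $m$. By Lemma~\ref{subreg}, its values at $t=0$ span a space of dimension $m$. Hence the exterior product of a basis of this image is nonzero at $t=0$. By the previous paragraph, that product is a unit times $t^{-k_\alpha}P_0$.
\end{proof}

\subsection{The degrees of the discriminant}

We can now prove the main result of this section.

\begin{Thm}\label{twisted}
The discriminant $\Delta(z,Z)$ of $V[\mu]$ has the following properties.
\begin{enumerate}
\item Its degree in $z_i$ is $2\sum_{j\ne i}h_{ij}$, and its total degree in $z$ is $2\sum_{i<j}h_{ij}$.
\item Its total degree in $Z$ is $2\big(mH-\sum_{\alpha>0}k_\alpha\big)$.
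\item For $|I|\geq2$, its multiplicity along the diagonal on which the $z_i$ with $i\in I$ coincide is
\[
2\Big(\sum_{\{i,j\}\subset I}h_{ij}-h_I\Big).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
The vector $P$ is nonzero at a general point of any hyperplane. By Lemmas~\ref{diag} and~\ref{root}, we therefore have, up to a constant factor,
\begin{equation}\label{e:P}
P=\prod_{i<j}(z_i-z_j)^{h_{ij}}\prod_{\alpha>0}\alpha(Z)^{-k_\alpha}\cdot P_0 .
\end{equation}
Part (3) follows from this formula and Lemma~\ref{diag}.

By Lemma~\ref{cyclic}, the operators $a_k$ are polynomials in the $y_{ij}$ for fixed $Z$. They thus have finite limits when one $z_i$ tends to infinity, and also when $z$ is multiplied by a scalar tending to infinity. The limits still satisfy $a_k\xi_\mu=b_k$, so they are independent. Hence $P_0$ has a finite nonzero limit in both cases, and (1) follows from \eqref{e:P}.

For (2), observe that $\cB(z/s,sZ)=\cB(z,Z)$ for $s\in\C^\times$. Moreover, $g(sZ)$ is the conjugate of $g(Z)$ by $\check\rho(s)$, so $\xi_\mu(sZ)=s^{-H}\xi_\mu(Z)$. Thus $P_0(z/s,sZ)=s^{mH}P_0(z,Z)$. By \eqref{e:P}, every monomial in $P$ satisfies
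\[
\deg_Z-\deg_z=mH-\sum_{\alpha>0}k_\alpha-\sum_{i<j}h_{ij}.
\]
Combining this with (1) gives (2).
\end{proof}

As a check, take $N$ copies of the two-dimensional representation of $\fsl_2$, with $N\geq2$ and $\mu=\lam-\alpha$. There is a single Bethe root. Up to the normalization of $Z$, its equation is $\Lambda'(w)+\alpha(Z)\Lambda(w)=0$, where $\Lambda(w)=\prod_i(w-z_i)$. Here $m=N$, $H=k_\alpha=1$, and $h_I=|I|-1$. The theorem gives degree $N(N-1)$ in $z$, degree $2(N-1)$ in $Z$, and multiplicities $(|I|-1)(|I|-2)$. These agree with the discriminant of $\Lambda'+\alpha(Z)\Lambda$.

\begin{Cor}\label{jordan}
The total degree of $\Delta$ in $Z$ is at least $2(m-1)$. Hence the Bethe algebra is diagonalizable on $V[\mu]$ for all distinct complex points and all regular complex twists if and only if $m=1$.
\end{Cor}

\begin{proof}
Let $m_\nu^\mu(q)$ be Lusztig's $q$-analogue of weight multiplicity \cite{Lus}. It is defined by Kostant's formula, using the partition function with generating series $\prod_{\alpha>0}(1-qe^\alpha)^{-1}$. The logarithmic derivative of this series at $q=1$ is $\sum_{\alpha>0}\sum_{k\ge1}e^{k\alpha}$. It follows that the polynomial $K(q)=\sum_\nu(\dim M_\nu)\,m_\nu^\mu(q)$ satisfies
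\[
K(1)=m,\qquad K'(1)=\sum_{\alpha>0}k_\alpha .
\]

For dominant $\mu\le\nu$, the polynomial $m_\nu^\mu(q)$ is monic of degree $\hgt(\nu-\mu)$ and has nonnegative coefficients \cite{Lus,Kato}. Thus $K(q)$ is a sum of $m$ powers of $q$. One of them is $q^H$, and the others have smaller exponents. Hence $mH-K'(1)\ge m-1$.

If $m\ge2$, then $\Delta$ is not constant. It is not divisible by any $z_i-z_j$ or $\alpha(Z)$, so it has a zero in $U$.
\end{proof}

\begin{Rem}
For $N=1$, the appearance of $q$-analogues is to be expected from Hausel's work \cite{Hau}, where they arise as Hilbert series of algebras attached to weight spaces.
\end{Rem}

\begin{thebibliography}{MOPPZ}

\bibitem[AFV]{AFV} L.~Aguirre, G.~Felder, and A.~P.~Veselov, \emph{Gaudin subalgebras and stable rational curves}, Compos. Math. \textbf{147} (2011), 1463--1478.

\bibitem[Bea]{Bea} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

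\bibitem[BSZ]{BSZ} T.~J.~Brinson, D.~S.~Sage, and A.~M.~Zeitlin, \emph{Opers on the projective line, Wronskian relations, and the Bethe Ansatz}, arXiv preprint, 2021.

\bibitem[Fak]{Fak} N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Compact moduli spaces and vector bundles, Contemp. Math. \textbf{564}, Amer. Math. Soc., 2012, 145--176.

\bibitem[FFRe]{FFRe} B.~Feigin, E.~Frenkel, and N.~Reshetikhin, \emph{Gaudin model, Bethe Ansatz and critical level}, Comm. Math. Phys. \textbf{166} (1994), 27--62.

\bibitem[FFRy]{FFRy} B.~Feigin, E.~Frenkel, and L.~Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010), 337--363.

\bibitem[FFTL]{FFTL} B.~Feigin, E.~Frenkel, and V.~Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. \textbf{223} (2010), 873--948.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

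\bibitem[HKRW]{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, and A.~Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. \textbf{169} (2020), 2337--2419.

\bibitem[Hau]{Hau} T.~Hausel, \emph{Commutative avatars of representations of semisimple Lie groups}, Proc. Natl. Acad. Sci. USA \textbf{121} (2024).

\bibitem[Kat]{Kato} S.~Kato, \emph{Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula}, Invent. Math. \textbf{66} (1982), 461--468.

\bibitem[Lev]{Lev} J.~Levinson, \emph{One-dimensional Schubert problems with respect to osculating flags}, Canad. J. Math. \textbf{69} (2017), 143--185.

\bibitem[Lu]{Lu} K.~Lu, \emph{Perfect integrability and Gaudin models}, SIGMA \textbf{16} (2020), 132.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983), 208--229.

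\bibitem[MOPPZ]{MOPPZ} A.~Marian, D.~Oprea, R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{The Chern character of the Verlinde bundle over $\overline{\mathcal M}_{g,n}$}, J. Reine Angew. Math. \textbf{732} (2017), 147--163.

\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[MV1]{MV05} E.~Mukhin and A.~Varchenko, \emph{Norm of a Bethe vector and the Hessian of the master function}, Compos. Math. \textbf{141} (2005), 1012--1028.

\bibitem[MV2]{MV07} E.~Mukhin and A.~Varchenko, \emph{Multiple orthogonal polynomials and a counterexample to the Gaudin Bethe Ansatz conjecture}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5383--5418.

\bibitem[R1]{Ryb06} L.~Rybnikov, \emph{The argument shift method and the Gaudin model}, Funct. Anal. Appl. \textbf{40} (2006), 188--199.

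\bibitem[R2]{Ryb18} L.~Rybnikov, \emph{Cactus group and monodromy of Bethe vectors}, Int. Math. Res. Not. (2018), no.~1, 202--235.

\bibitem[R3]{Ryb20} L.~Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, Int. Math. Res. Not. (2020), no.~22, 8766--8785.

\bibitem[Spe]{Spe} D.~Speyer, \emph{Schubert problems with respect to osculating flags of stable rational curves}, Algebr. Geom. \textbf{1} (2014), 14--45.

\end{thebibliography}

\end{document}
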